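# The image of the Johnson homomorphisms of a non-orientable surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Hain, the rational image of the Johnson homomorphisms of an orientable surface is generated in degree one. We prove the same statement for a non-orientable surface with one boundary component, in degrees below a third of the genus. In this range we identify the image with the cohomology of a graph complex and show that it is quadratically presented and Koszul. We also compute the Johnson image for the action on the fundamental group of the non-orientable surface itself.

## 1. Introduction

Let $N_g$ be a compact non-orientable surface of genus $g$ with one boundary component. Let $\mathcal M_g$ be its mapping class group relative to the boundary, and $\mathcal I_g$ its Torelli group, the kernel of the action on $H_1(N_g;\mathbb Z)$. The orientation double cover $\widetilde N_g$ has two boundary components. Gluing a pair of pants to them gives an oriented surface $\widehat N_g$ of genus $g$ with one boundary component, on which $\mathcal M_g$ acts.

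We compare two filtrations of $\mathcal I_g$. The *Johnson filtration* consists of the subgroups $\mathcal M_g(k)$ that act trivially on $\pi_1(\widehat N_g)/\Gamma_{k+1}\pi_1(\widehat N_g)$, where $\Gamma_\bullet$ denotes the lower central series. The second filtration is $\mathcal I_g(k)=\Gamma_k\mathcal I_g\subset \mathcal M_g(k)$. The Johnson homomorphism $\tau_k$ embeds $\mathcal M_g(k)/\mathcal M_g(k+1)$ in the degree $k$ part of a Lie algebra of trees. A subscript $\mathbb Q$ will denote the rational span of an image.

For orientable surfaces, the problem of computing the image of $\tau_k$ goes back to Johnson and Morita [Mo]. Hain [Ha] proved that the rational image is generated in degree one. Kupers and Randal-Williams [KR] and Felder, Naef and Willwacher [FNW] proved that the Torelli Lie algebra is stably Koszul. Naef and Willwacher [NW] then described the stable Johnson image by means of a graph complex.

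Less is known for non-orientable surfaces. Generators of the Torelli group were found by Hirose and Kobayashi [HK] and by Kobayashi [Ko], and a mod 2 Johnson homomorphism of degree one was studied by Hirose and Sato [HS]. To our knowledge, the images of the higher Johnson homomorphisms have not been computed. Hain's proof rests on mixed Hodge theory and does not apply to $\mathcal M_g$.

The aim of this work is to compute these images rationally in a stable range. The deck involution splits $H_g=H_1(\widetilde N_g;\mathbb Q)$ into isotropic eigenspaces $A_g\oplus B_g$. For any such *colored space* $H=A\oplus B$, let $\mathfrak m(H)$ be the Lie algebra of trees generated in degree one by
$$U(H)=(\Lambda^2A\otimes B)\oplus\Lambda^3B .$$
We study it with a dg Lie algebra $\mathcal G(H)$, a two-colored variant of a graph complex of [FNW].

**Proposition 1.1.** *Let $H$ be a colored space whose pairing $A\times B\to\mathbb Q$ has rank $n$, and let $3k\le n$. Then*
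$$\mathfrak m_k(H)=H^0(\mathcal G(H))_k\qquad\text{and}\qquad H_i(\mathfrak m(H))_k=0\quad\text{for } i\ne k .$$
*In particular, in degrees at most $n/3$, the relations of $\mathfrak m(H)$ are generated by those of degree two.*

A first consequence concerns the action on the free group $\pi=\pi_1(N_g)$. Let $\mathcal M^\pi_g(k)$ be the subgroup acting trivially on $\pi/\Gamma_{k+1}\pi$. Its Johnson homomorphism $\tau^\pi_k$ takes values in $\operatorname{Hom}(A_g,\mathcal L_{k+1}(A_g))$, where $\mathcal L$ is the free Lie algebra. Let $c_g\in A_g$ be the class of the boundary, and $\operatorname{Tr}$ Satoh's trace with values in cyclic words.

**Corollary 1.1.** *For $g\ge8$ and $2\le k<g/3$,*
$$\tau^\pi_k(\mathcal M_g^\pi(k))_{\mathbb Q}=\tau_k^\pi(\mathcal I_g(k))_{\mathbb Q}=\{D: D(c_g)=0,\ \operatorname{Tr}D=0\}.$$

Our main result is the non-orientable version of Hain's theorem.

**Theorem 1.1.** *For $g\ge 8$ and $1\le k<g/3$,*
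$$\tau_k(\mathcal M_g(k))_{\mathbb Q}=\tau_k(\mathcal I_g(k))_{\mathbb Q}=\mathfrak m_k(H_g).$$
*Hence, in these degrees, the graded Lie algebra $\bigoplus_k \big(\mathcal M_g(k)/\mathcal M_g(k+1)\big)\otimes\mathbb Q$ is generated in degree one, quadratically presented and Koszul.*

The answer cannot be obtained from the orientable one by taking invariants of the deck involution. The first difference that we exhibit is detected by the antisymmetric Lagrangian trace of Riba [Ri].

**Corollary 1.2.** *For $g\ge10$, there is a tree labelled by $H_g$ that is invariant under the deck involution and lies in the rational image of $\tau_3$ for the oriented surface $\widehat N_g$, but not in $\tau_3(\mathcal M_g(3))_{\mathbb Q}$.*

All statements are rational. We do not compute $H_1(\mathcal I_g)$, and we do not claim that $\mathcal I_g(k)$ has finite index in $\mathcal M_g(k)$.

**Plan of this paper.** Section 2 contains preliminaries on the double cover, trees, Johnson homomorphisms and mixed tensors. In Section 3 we prove Proposition 1.1 and Corollary 1.1. In Section 4 we show that the two filtrations have the same first two stable quotients modulo a deep Johnson subgroup. We then deduce Theorem 1.1 and Corollary 1.2.

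## 2. Preliminary results

Vector spaces are over $\mathbb Q$.

### 2.1. The double cover

The deck involution extends to an orientation-reversing involution $\sigma$ of $\widehat N_g$. We take as base point one of its fixed points on the boundary. An element $\varphi\in\mathcal M_g$ has a unique lift to $\widetilde N_g$ that fixes the boundary. Its extension by the identity, $\widehat\varphi$, commutes with $\sigma$.

Since $\sigma$ reverses the intersection form $\omega$, its eigenspaces on $H_1(\widehat N_g;\mathbb Q)$ are dual Lagrangians. The $(+1)$-eigenspace $A_g$ is identified with $H_1(N_g;\mathbb Q)$. It follows that $\mathcal M_g(1)=\mathcal I_g$. The boundary class $c_g$ is twice the sum of the crosscap classes, and
$$H_g=c_g^\perp=A_g\oplus B_g,$$
where $B_g\subset A_g^*$ is the annihilator of $c_g$.

A *colored space* is a finite-dimensional space $H=A\oplus B$ with an alternating form $\omega$ that vanishes on $A$ and on $B$. Its *rank* is the rank of the pairing between $A$ and $B$. Thus $H_g$ has rank $g-1$.

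Adding a Möbius band gives $N_g\subset N_{g+1}$. The inclusion of double covers extends to an embedding $\widehat N_g\subset\widehat N_{g+1}$, so the Johnson filtrations and homomorphisms are compatible with stabilization. Since $A_{g+1}=A_g\oplus\mathbb Qc_{g+1}$, we have $B_{g+1}=A_g^*$ and
$$H_g\subset \overline H_g:=A_g\oplus A_g^*\subset H_{g+1}.$$
The subscript $\infty$ denotes the union over all $g$.

By Gadgil and Pancholi [GP, Thm. 6.1], every automorphism of $H_1(N_g;\mathbb Z)$ that fixes $c_g$ and preserves the mod 2 intersection form is induced by an element of $\mathcal M_g$. Let $\Lambda_g\subset \mathcal M_{g+1}/\mathcal I_{g+1}$ be the stabilizer of the subspace $A_g$. It contains the image of $\mathcal M_g$, and it is a finite index subgroup of $GL_g(\mathbb Z)\subset GL(A_g)$. In particular, its Zariski closure contains $SL(A_g)$.

### 2.2. The tree Lie algebra

Let $H$ be a space with an alternating form. We denote by $\mathcal A_k(H)$ the space of uni-trivalent trees with $k$ cyclically oriented trivalent vertices and leaves labelled by $H$, modulo multilinearity, AS and IHX. The bracket of $\mathcal A(H)=\bigoplus_{k\geq1}\mathcal A_k(H)$ glues a leaf of one tree to a leaf of the other in all ways, with coefficient given by $\omega$. For symplectic $H$, the expansion map
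$$\eta(T)=\sum_{x}\omega(l_x,-)\,T^x$$
identifies $\mathcal A(H)$ with the Lie algebra of symplectic derivations of positive degree of $\mathcal L(H)$. Here $l_x$ is the label of the leaf $x$, and $T^x$ is the Lie word obtained by rooting $T$ at $x$.

We have $\mathcal A_1(H)=\Lambda^3H$ and $\mathcal A_2(H)=S^2\Lambda^2H/\Lambda^4H$, where $\Lambda^4H$ is the space of IHX relators. The bracket in degree one lifts to the gluing map
$$\beta:\Lambda^2\Lambda^3H\longrightarrow S^2\Lambda^2H .$$

If $H$ is colored, the superscript "odd" denotes the span of the trees, or tensors, with an odd number of labels in $B$ and all other labels in $A$. Then $\mathcal A^{\rm odd}(H)$ is a Lie subalgebra, $U(H)=\mathcal A_1^{\rm odd}(H)$, and $\mathfrak m(H)\subset\mathcal A^{\rm odd}(H)$.

### 2.3. The Johnson homomorphisms

Let $\Sigma_h$ be an oriented surface of genus $h\ge3$ with one boundary component, and put $W_h=H_1(\Sigma_h;\mathbb Q)$. We use three classical results.

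* The Torelli group of $\Sigma_h$ is generated by bounding pair maps of genus one [J1].
* The map $\tau_1$ identifies its first rational homology with $\Lambda^3W_h$ [J2].
* The rational Johnson image of $\Sigma_h$ is the Lie subalgebra of $\mathcal A(W_h)$ generated by $\Lambda^3W_h$ [Ha].

For $\varphi\in\mathcal M_g(k)$ we put $\tau_k(\varphi)=\tau_k(\widehat\varphi)$. This derivation kills $c_g$, so its tree is labelled by $c_g^\perp=H_g$. Since $\sigma$ reverses $\omega$, we have $\sigma\,\eta(T)\,\sigma^{-1}=-\eta(\sigma T)$. So the trees that commute with $\sigma$ are the odd ones, and
$$\tau_k(\mathcal M_g(k))\subset\mathcal A_k^{\rm odd}(H_g).$$

Let $\Sigma_h\subset N_g$ be a subsurface. One of its two lifts preserves the orientation and gives a symplectic map $j:W_h\to H_g$, with $jW_h\perp\sigma jW_h$. For a tensor $x$ on $W_h$, put $\iota(x)=jx-\sigma jx$, which is twice the odd part of $jx$. On the Torelli group of $\Sigma_h$, the homomorphism $\tau_1$ of $N_g$ is the composition of that of $\Sigma_h$ with $\iota$. The orthogonality of the two lifts gives
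$$\beta(\iota t\wedge\iota t')=\iota\beta(t\wedge t').\tag{2.1}$$
Fix a symplectic basis $e_i,f_i$ of $W_h$. The same orthogonality gives $je_i=a_{2i-1}-b_{2i}$ and $jf_i=a_{2i}+b_{2i-1}$, with $a_i\in A_g$, $b_i\in B_g$ and $\omega(a_i,b_l)=\frac12\delta_{il}$.

**Lemma 2.1.** *Let $m\in\{3,4\}$ and $\Sigma_h\subset N_g$ with $h\ge m$. The $SL(A_g)$-module $(\Lambda^m\overline H_g)^{\rm odd}$ is generated by*
$$\iota(e_1\wedge\dots\wedge e_m)\qquad\text{and}\qquad\iota(e_1\wedge f_1\wedge e_2\wedge\dots\wedge e_{m-1}).$$

*Proof.* Put $V=A_g$, so that $\dim V>2m$. The module is $(\Lambda^2V\otimes V^*)\oplus\Lambda^3V^*$ for $m=3$, and $(\Lambda^3V\otimes V^*)\oplus(V\otimes\Lambda^3V^*)$ for $m=4$. Its irreducible summands are pairwise non-isomorphic. They are the traceless parts of these two terms, together with $V$ for $m=3$, and with $\Lambda^2V$ and $\Lambda^2V^*$ for $m=4$.

The first element is traceless and has a non-zero component in both terms. The contraction of the second one is a non-zero multiple of $a_3$ for $m=3$, and of $a_3\wedge a_5+b_4\wedge b_6$ for $m=4$. So every irreducible summand is reached. ∎

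**Lemma 2.2.** *For $g\ge8$ we have $\tau_1(\mathcal I_g)_{\mathbb Q}=U(H_g)$. Hence $\tau_k(\mathcal I_g(k))_{\mathbb Q}=\mathfrak m_k(H_g)$ for all $k$.*

*Proof.* Put $V=A_{g-1}$. The image is $\Lambda_{g-1}$-invariant, so it contains $U(V\oplus V^*)$ by Lemma 2.1. The automorphisms $x\mapsto x+\lambda(x)c_g$, with $\lambda$ integral and $\lambda(c_g)=0$, are induced by mapping classes and act trivially on $B_g$. Applied to $\Lambda^2V\otimes V^*$, they produce the remaining summand $(c_g\wedge V)\otimes V^*$. The second claim holds because $\tau$ is a Lie algebra homomorphism. ∎

### 2.4. Mixed tensors

Let $S$ be a finite set whose elements are colored $a$ or $b$. Let $T(S)$ be the tensor product of a copy of $V$ for each $a$ and a copy of $V^*$ for each $b$. A *matching* $\mu$ is a set of disjoint pairs of elements of opposite colors. Inserting $\mathrm{id}_V\in V\otimes V^*$ at its pairs defines $\operatorname{ins}_\mu:T(S\setminus\mu)\to T(S)$. Let $T_0(S)$ be the common kernel of all contractions.

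If $\dim V\ge|S|$, then by [B+]
$$T(S)=\bigoplus_\mu\operatorname{ins}_\mu T_0(S\setminus\mu).\tag{2.2}$$
The same holds for $T(S)^*$, with the colors exchanged. We write $\operatorname{pr}$ for the projection onto $T_0(S)$.

A *basic tensor* is a product of vectors of a basis of $V$ and of its dual basis. The $GL(V)$-module generated by a basic tensor with pairwise distinct indices contains all highest weight vectors of $T_0(S)$, so it equals $T_0(S)$. When $\dim V$ is large compared with $|S|$, the $SL(V)$-submodules and the $GL(V)$-submodules of $T(S)$ coincide.

**Lemma 2.3.** *Let $S=S_1\sqcup S_2$ and $\dim V\ge|S|$. Let $Z\subset T(S)$ be the common kernel of the contractions between $S_1$ and $S_2$. Then $Z$ is generated, as a $GL(V)$-module, by the basic tensors $x_1\otimes x_2$ in which $x_1$ and $x_2$ have no index in common.*

*Proof.* Let $\xi=\sum\operatorname{ins}_\nu\xi_\nu\in T(S)^*$ vanish on the submodule generated by these tensors. The terms in which $\nu$ has a pair joining $S_1$ to $S_2$ vanish on $Z$, and we discard them.

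Suppose a non-zero term remains, and choose one with $\nu$ minimal. Let $x$ be a basic tensor with a repeated index exactly at the pairs of $\nu$, and let $x'$ be its part on $S\setminus\nu$. Then $0=\xi(\gamma x)=\xi_\nu(\gamma x')$ for all $\gamma\in GL(V)$. Since $x'$ generates $T_0(S\setminus\nu)$, we get $\xi_\nu=0$, a contradiction. So $\xi$ vanishes on $Z$. ∎

**Lemma 2.4.** *Let $V=W\oplus V'$ with $\dim V'>|S|$, and let $T_W(S)\subset T(S)$ be the space of tensors in $W$ and $W^*$. Then $\operatorname{pr}$ maps $T_W(S)$ isomorphically onto $T_0(S)^{SL(V')}$.*

*Proof.* By the fundamental theorems of invariant theory, an $SL(V')$-invariant of $T(S)$ is uniquely a sum of insertions of $\mathrm{id}_{V'}$ into tensors in $W$ and $W^*$. Substituting $\mathrm{id}_{V'}=\mathrm{id}_V-\mathrm{id}_W$ gives
$$T(S)^{SL(V')}=\bigoplus_\mu\operatorname{ins}_\mu T_W(S\setminus\mu).$$
Taking invariants is exact, so the invariants of $\ker(\operatorname{pr})$ are precisely the summands with $\mu\ne\emptyset$. ∎

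**Lemma 2.5.** *Let $h\ge r+3$, and let $F:\Lambda^3W_h\to W_h^{\otimes r}$ be an $Sp(W_h)$-map with $F(\Lambda^3W_3)\subset W_3^{\otimes r}$. Then $F$ is a multiple of the inclusion if $r=3$, a multiple of the contraction if $r=1$, and zero otherwise.*

*Proof.* By the first fundamental theorem, $F=\sum_\mu\operatorname{ins}_\mu F_\mu$. Here $\mu$ pairs all but three, or all but one, of the $r$ positions, $\operatorname{ins}_\mu$ inserts the symplectic tensor, and $F_\mu$ is a multiple of the inclusion or of the contraction.

Suppose that $F_\mu\ne0$ for some $\mu\ne\emptyset$, chosen of maximal size, and let $P$ be its support. For $u\in\Lambda^3W_3$, take the component of $F(u)$ with factors in $W_3^\perp$ at $P$ and in $W_3$ elsewhere. It equals $\sum_{\mu'}F_{\mu'}(u)\otimes\omega^\perp_{\mu'}$, where $\mu'$ runs over the pairings of $P$ and $\omega_{\mu'}^\perp$ is the corresponding invariant of $W_3^\perp$. This component is zero, and the $\omega^\perp_{\mu'}$ are linearly independent. So $F_\mu$ vanishes on $\Lambda^3W_3$, and hence everywhere, a contradiction. ∎

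## 3. The Lie algebra generated in degree one

In this section $H=A\oplus B$ is a colored space. We follow the strategy of [FNW] and [NW] for a complex whose edges are directed and satisfy a parity condition. The orientable vanishing results do not apply to it, so we give full proofs.

### 3.1. A graph complex

A *graph* is a finite set of vertices, each carrying at least three half-edges colored $a$ or $b$, together with a matching of half-edges. The matched pairs are the *edges* and the other half-edges are the *legs*. We require that:

* each vertex has an odd number of half-edges of color $b$;
* each edge joins two different vertices.

Let $\mathcal C(H)$ be spanned by graphs, possibly disconnected, with $a$-legs labelled by $A$, $b$-legs labelled by $B$, and an ordering of the set of edges and legs. We impose multilinearity and isomorphism, and reordering multiplies a graph by the sign of the permutation.

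Write $e$ for the number of edges, and define the *weight* by $w=\sum_v(\operatorname{val}(v)-2)$. We give a graph the homological degree $w-e$. Two operators preserve $w$ and increase $e$ by one.

* The *splitting* $\delta$ sums over all ways of replacing a vertex by two vertices joined by a new edge, which is put first in the ordering. The parity condition determines the colors of the two ends of this edge.
* The *gluing* $\kappa$ sums over all pairs of an $a$-leg $x$ and a $b$-leg $y$ at different vertices. If the ordering starts with $x,y$, it replaces them by an edge, put first, and multiplies by $\omega(l_x,l_y)$.

**Lemma 3.1.** *We have $\delta^2=\kappa^2=\delta\kappa+\kappa\delta=0$.*

*Proof.* In a tree inserted at a vertex, the colors of an edge depend only on the partition of the half-edges that it induces. So two new edges can be created in either order, and the two results have opposite signs.

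The only terms without such a partner arise when a splitting separates two legs $x,y$ of one vertex, which are then glued. They come in pairs, given by partitions $(P\cup x\,|\,Q\cup y)$ and $(P\cup y\,|\,Q\cup x)$, and each has two new parallel edges. The sets $P$ and $Q$ have the same number of $b$'s modulo 2.

If this number is odd, the two edges have their $a$-ends at the same vertex. Exchanging them is an odd automorphism, so both terms vanish. If it is even, the two edges have opposite directions. Exchanging them identifies the two terms with opposite signs. ∎

The number of legs is congruent to $w$ modulo 2. Hence disjoint union makes $\mathcal C(H)$ the graded symmetric algebra on connected graphs, and $\delta+\kappa$ involves at most two components at a time. Therefore $\mathcal C(H)$ is the Chevalley–Eilenberg chain complex of a dg Lie algebra $\mathcal G(H)$. This Lie algebra is spanned by the connected graphs, in cohomological degree
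$$\deg=e-w+1 .$$
Its bracket glues two graphs, and its differential is $\delta$ plus the gluing of a graph to itself.

Let $\ell$ be the first Betti number of a connected graph. The splitting preserves $\ell$, and self-gluing increases it by one. The quotient of $\mathcal G(H)$ by the graphs with $\ell\ge1$ is a complex of trees. A tree with colored legs admits a coloring of its edges if and only if it has an odd number of $b$-legs, and this coloring is unique.

By Koszul duality of the commutative and Lie operads [GK], the cohomology of the complex of trees is concentrated at trivalent trees, that is, at $e=w-1$. There it is the tree Lie algebra (see [NW, §3.1]). In our case it is $\mathcal A^{\rm odd}(H)$, with weight equal to the degree of trees. We obtain a Lie algebra map
$$H^0(\mathcal G(H))\longrightarrow\mathcal A^{\rm odd}(H).\tag{3.1}$$

### 3.2. Graphs with loops

For a finite colored set $S$, let $K(\ell,S)$ be the complex of connected graphs with Betti number $\ell$ and set of legs $S$, with differential $\delta$. Its weight is $w=2\ell-2+|S|$. The removal of cut vertices in the next proof goes back to Conant, Gerlits and Vogtmann [CGV].

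**Lemma 3.2.** *For $\ell\ge1$, the complex $K(\ell,S)$ has no cohomology with $e<w$.*

*Proof.* We first assume $S\ne\emptyset$ and use induction on $\ell$. Fix $s\in S$, and let $v$ be the vertex carrying it. Partition the other half-edges at $v$ into *branches*, two of them being in the same branch if they are connected in the complement of $v$. A leg is a branch by itself. The graphs with only one branch span a subcomplex $K'$.

**The quotient $K/K'$ is acyclic.** Call an edge a *bridge* if it separates the graph. Let $\overline\Gamma$ be obtained from $\Gamma$ by collapsing the tree of all bridges that can be reached from $v$ through bridges. Each branch of $\overline\Gamma$ is either a leg or has at least two half-edges, in which case we call it a *block*. Since $\ell\ge1$, there is at least one block. Moreover, $\Gamma$ has at least two branches if and only if $\overline\Gamma$ does.

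Filter $K/K'$ by the number of edges of $\overline\Gamma$, which $\delta$ does not decrease. The graded differential fixes $\overline\Gamma$. For a given $\overline\Gamma$, the graded complex consists of the trees inserted at its base vertex in which the half-edges of each block stay together, modulo the automorphisms of $\overline\Gamma$.

Such a tree is given by a tree whose leaves are $s$ and the branches, together with a choice for each block. Either the block is attached directly, or it sits alone at the end of an additional edge. Each of these choices contributes a tensor factor $\mathbb Q\xrightarrow{\ \simeq\ }\mathbb Q$. So the graded complex is acyclic.

**The subcomplex $K'$.** Here $v$ carries $s$ and $r\ge2$ edges, and the rest of the graph is a connected graph $\Gamma'$. Splitting $v$ decreases $r$, so we filter by $r$. The graded differential only splits vertices of $\Gamma'$.

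Regard the $r$ edges as legs of $\Gamma'$. Then the graded pieces are sums of coinvariants, under finite groups, of complexes $K(\ell',S')$. These satisfy
$$\ell'=\ell-r+1<\ell,\qquad w'=w-r+1,\qquad e'=e-r,\qquad S'\neq\emptyset .$$
By induction if $\ell'\ge1$, and by the case of trees if $\ell'=0$, their cohomology has $e'\ge w'-1$. This means $e\ge w$.

**Graphs without legs.** Now let $S=\emptyset$. If there is any such graph, then $w>0$. We use the transposed differential, which contracts, one at a time, the edges that are not parallel to another edge.

Let $\Gamma_u$ be $\Gamma$ with an $a$-leg added at the vertex $u$, and put $i(\Gamma)=\sum_u(\operatorname{val}(u)-2)\Gamma_u$. This is a chain map, because $\operatorname{val}-2$ is additive under contraction.

In the other direction, let $p$ remove the leg if its vertex has valence at least four, and be zero otherwise. Suppose that the leg is at a trivalent vertex. If the two adjacent edges are parallel, neither is contracted. Otherwise their contractions give the same colored graph with opposite signs. So $p$ is a chain map too.

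Both maps preserve $e$, and $p\circ i=w\cdot\mathrm{id}$. The case of one leg therefore gives vanishing for $e<w+1$. ∎

**Lemma 3.3.** *The complex $\mathcal G(H)$ has no cohomology in negative degrees, and (3.1) is injective. Write $\mathfrak k(H)$ for its image. If $H\subset H'$ are colored spaces, with compatible colors and forms, then*
$$\mathfrak k(H')\cap\mathcal A^{\rm odd}(H)=\mathfrak k(H).$$

*Proof.* Filter by $\ell$; in each weight this filtration is finite. The graded pieces are obtained from the $K(\ell,S)$ by labelling the legs and taking coinvariants. By Lemma 3.2, those with $\ell\ge1$ have no cohomology in degrees $\le0$. This proves the first two claims.

The splitting does not involve $\omega$. So a color-preserving linear retraction $H'\to H$ shows that the graded pieces of $Q=\mathcal G(H')/\mathcal G(H)$ are direct summands of those of $\mathcal G(H')$. The same argument then shows that $H^0(Q)$ injects into $\mathcal A^{\rm odd}(H')/\mathcal A^{\rm odd}(H)$. Hence a class of $H^0(\mathcal G(H'))$ whose tree part lies in $\mathcal A^{\rm odd}(H)$ vanishes in $H^0(Q)$. It therefore comes from $H^0(\mathcal G(H))$. ∎

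### 3.3. The homology of the Lie algebra

**Lemma 3.4.** *If $H$ has rank $n\ge3w$, the homology of $\mathcal C(H)$ in weight $w$ is concentrated in degree $w$.*

*Proof.* Filter by the number of vertices, so that the graded differential is $\kappa$. Fix the vertices and their half-edges, of which there are at most $3w$. Write $H=V\oplus V^*\oplus R$, with $R$ the radical, and also fix the legs labelled by $R$, together with their labels. These legs are never glued. Let $S$ be the set of the remaining half-edges.

Up to coinvariants under a finite group, we get the complex $\bigoplus_\mu T(S\setminus\mu)$. Here $\mu$ runs over the matchings whose pairs join different vertices, and the differential contracts one more pair.

By (2.2), the dual complex is a sum of spaces of traceless tensors indexed by pairs $(\mu,\nu)$ of disjoint matchings. Its differential moves one pair from $\mu$ to $\nu$. Fix $\rho=\mu\sqcup\nu$. We obtain the augmented chain complex of a simplex, whose vertices are the pairs of $\rho$ that join different vertices of the graph. It is acyclic unless there is no such pair. So the cohomology of $\kappa$ is concentrated at $e=0$, that is, in degree $w$. ∎

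*Proof of Proposition 1.1.* We show by induction on $w\le n/3$ that $H^i(\mathcal G(H))_w=0$ for $i>0$.

Filter $\mathcal C(H)_w$ by the number of components. The first page is the weight $w$ part of the symmetric algebra on the shifted cohomology of $\mathcal G(H)$. By induction and Lemma 3.3, its terms with at least two factors have homological degree at least 2. The term $H^i(\mathcal G(H))_w$ has degree $1-i\le0$ and lies at the bottom of the filtration. So it survives, and it vanishes by Lemma 3.4.

Thus, in weights at most $n/3$, the dg Lie algebra $\mathcal G(H)$ is quasi-isomorphic to $\mathfrak k(H)$. Lemma 3.4 gives $H_i(\mathfrak k(H))_w=0$ for $i\ne w$. For $i=1$, this says that $\mathfrak k(H)$ is generated in this range by $\mathfrak k_1(H)=U(H)$, so it agrees with $\mathfrak m(H)$. For $i=2$, it says that the relations are generated in degree two. ∎

*Proof of Corollary 1.1.* Put $V=A_g$. We use the following results of Satoh [Sa] and Darné [Da], valid for $2\le k\le\dim V-2$. The trace vanishes on the $k$-th Johnson image of $\operatorname{Aut}(\pi)$. Its kernel is the degree $k$ part of the Lie algebra generated by $\operatorname{Hom}(V,\Lambda^2V)$. Since mapping classes fix the boundary loop, the first space in the statement is contained in the third. The second is clearly contained in the first.

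Let the superscript $(1)$ denote trees with exactly one label in $B$. The number of labels in $B$, minus one, is a grading of $\mathcal A^{\rm odd}(H)$. So $\mathfrak m^{(1)}(H)$ is generated by $\Lambda^2A\otimes B$.

The quotient map $\widehat N_g\to\widehat N_g/\sigma\simeq N_g$ is equivariant, and in homology it induces the projection onto $A_g$. Hence $\tau_1^\pi$ is the component of $\tau_1$ in $\Lambda^2A_g\otimes B_g$. By Lemma 2.2,
$$\tau^\pi_k(\mathcal I_g(k))_{\mathbb Q}=\mathfrak m^{(1)}_k(H_g).$$
Finally, $\mathcal A_k^{(1)}(\overline H_g)=V^*\otimes\mathcal L_{k+1}(V)$, and Proposition 1.1 and Lemma 3.3 give
$$\mathfrak m_k^{(1)}(H_g)=\mathfrak m_k^{(1)}(\overline H_g)\cap\big(B_g\otimes\mathcal L_{k+1}(V)\big)=\ker\operatorname{Tr}\,\cap\,\{D:D(c_g)=0\}.\qquad∎$$

## 4. The image of the Johnson homomorphisms

Fix $k\ge2$. The group $\mathcal I_g/\mathcal M_g(k+1)$ is finitely generated, nilpotent and torsion-free, being a subgroup of the corresponding group for $\widehat N_g$. Let $\mathfrak g_g$ be its Malcev Lie algebra, and put $\mathfrak g=\bigcup_g\mathfrak g_g$.

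The Johnson filtration induces a filtration $F_i\mathfrak g\supset\Gamma_i\mathfrak g$, with $F_{k+1}\mathfrak g=0$ and
$$F_i\mathfrak g/F_{i+1}\mathfrak g=\tau_i(\mathcal M_\infty(i))_{\mathbb Q}\qquad (i\le k).$$
We shall prove that $F_i\mathfrak g=\Gamma_i\mathfrak g$. By Proposition 1.1, the work is in degrees one and two.

### 4.1. Orientable subsurfaces

Kobayashi [Ko] proved that for $g\ge4$ the group $\mathcal I_g$ is generated by two kinds of elements. The first are the Dehn twists along separating curves. The second are the bounding pair maps $t_xt_y^{-1}$, where $x$ and $y$ are non-separating curves that cobound an orientable subsurface.

**Lemma 4.1.** *The space $H_1(\mathcal I_\infty;\mathbb Q)$ is spanned by the Torelli groups of the subsurfaces $\Sigma_3\subset N_\infty$.*

*Proof.* Let $Z$ be the subgroup generated by these Torelli groups. By [J1], it contains the Torelli group of every orientable subsurface with one boundary component.

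Consider a bounding pair map, with its orientable subsurface. The complement of this subsurface in $N_\infty$ is connected and non-orientable. So we can attach a band joining $x$ to $y$ and obtain an orientable subsurface with one boundary component. Hence $Z$ contains all bounding pair maps.

The twist along the boundary of a Möbius band is trivial. By the lantern relation, the twist along the boundary of any non-orientable subsurface with one boundary component is a product of twists along boundaries of one-holed Klein bottles [HK, Lemma 2.2]. It remains to treat these.

We first show that $Z$ contains the twist along the boundary of a subsurface $N_3$. Write $N_3$ as the boundary sum of a one-holed torus $T$ and a Möbius band $P$. Take $g$ large, and let $N'$ be the surface obtained from $N_g$ by replacing $T$ by a disk. We can push $T$ along any orientation-preserving loop of $N'$. This is multiplicative, up to powers of $t_{\partial T}\in Z$.

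For a simple, two-sided, non-separating loop, the push is a bounding pair map up to a power of $t_{\partial T}$. The subgroup of $\pi_1(N')$ generated by such loops is invariant under pointed mapping classes, hence normal. It contains the products $x_ix_l$, $i<l$, of the standard one-sided generators. As there are at least three generators, it has index two. So every push lies in $Z$. The push along $\partial P$ is $t_{\partial N_3}^{\pm1}$ up to a power of $t_{\partial T}$, which proves the claim.

Now extend a given one-holed Klein bottle to a disk with five crosscaps in convex position. Let $y_{il}$ be the class, modulo the span of $Z$, of the twist around the crosscaps $i$ and $l$. The lantern relation and the claim give
$$y_{il}+y_{im}+y_{lm}=0$$
for every triple. Using four indices, we get $y_{il}=y_{mn}$ for disjoint pairs. With five indices, all the $y_{il}$ are then equal, and so they are zero. ∎

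### 4.2. Degree one

**Lemma 4.2.** *The map $\tau_1:\mathfrak g/\Gamma_2\mathfrak g\to U(H_\infty)$ is an isomorphism.*

*Proof.* It is onto by Lemma 2.2. By Lemma 4.1, an element of its kernel is a combination of $\mathcal M_g$-translates of elements of the Torelli group of one subsurface $\Sigma_3\subset N_g$, for some $g$.

Put $h=k+5$. Take $G\ge g$ large compared with $k$, and choose $\Sigma_3\subset\Sigma_h\subset N_G$. Put
$$V=A_G,\qquad\Lambda=\Lambda_G,\qquad X=\mathfrak g_{G+1}/\Gamma_2\mathfrak g_{G+1}.$$
Johnson's theorem gives a map $f:\Lambda^3W_h\to X$. Let $X^0$ be the $\Lambda$-module generated by its image. Our element comes from $X^0$, so it suffices to show that $\tau_1$ is injective on $X^0$. By Lemma 2.1, $\tau_1(X^0)=U(\overline H_G)$, which has length three. We show that $X^0$ has length at most three.

The Johnson filtration filters $X$ by subquotients of the spaces $H_{G+1}^{\otimes r}$, with $r\le k+2$. The group $\Lambda$ has finite index in $GL_G(\mathbb Z)$ with $G\ge3$. So $H^1(\Lambda;Y)=0$ for every finite-dimensional algebraic representation $Y$ (Raghunathan; see [Ma, Ch. IX]). Therefore $X^0$ is a direct sum of irreducible modules. Each of them embeds in some $T_0(S)$, where $S$ has $p$ elements of color $a$ and $q$ of color $b$, and $r=p+q\le k+2$.

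Let $\theta:X^0\to T_0(S)$ be a $\Lambda$-map. It is determined by $\theta f$. Write $V=W_h\oplus V_h$, where $V_h$ is the homology of the complement of $\Sigma_h$ in $N_G$.

The mapping classes of $N_{G+1}$ supported outside $\Sigma_h$ fix the image of $f$. By §2.1, those that preserve $V$ induce a group whose Zariski closure contains $SL(V_h)$. So Lemma 2.4 gives $\theta f=\operatorname{pr}\circ F$ for a unique map
$$F:\Lambda^3W_h\longrightarrow T_{W_h}(S)\simeq W_h^{\otimes r},$$
where $W_h^*$ is identified with $W_h$ by the symplectic form. By uniqueness, $F$ is $Sp(W_h)$-equivariant. The same argument for $\Sigma_3$ shows that $F(\Lambda^3W_3)\subset W_3^{\otimes r}$. By Lemma 2.5, $F$ is a multiple of the inclusion with $r=3$, a multiple of the contraction with $r=1$, or zero.

The complement of $\Sigma_h$ in $N_G$ is non-orientable. So some $\rho\in\mathcal M_G$ preserves $\Sigma_h$ and reverses its orientation. It acts anti-symplectically on $W_h$. As in §2.3, its action on the first homology of the Torelli group of $\Sigma_h$ is $-\Lambda^3\rho$. Its action on $T_{W_h}(S)$ is $(-1)^q\rho^{\otimes r}$. Thus
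$$F(-\rho u)=(-1)^q\rho F(u).$$
For the inclusion, this forces $q$ to be odd. The contraction anticommutes with $\rho$, so for the contraction it forces $q=0$.

We conclude that $\operatorname{Hom}_\Lambda(X^0,T_0(S))$ has dimension at most one for $(p,q)=(2,1),(0,3),(1,0)$, and is zero otherwise. Hence $X^0$ has length at most three. ∎

### 4.3. Degree two

By Lemma 4.2, the bracket gives a surjection $\Lambda^2U(H_\infty)\to\Gamma_2\mathfrak g/\Gamma_3\mathfrak g$. Let $R'$ be its kernel, and let $R\supset R'$ be the kernel of the bracket $\Lambda^2U(H_\infty)\to\mathcal A_2(H_\infty)$.

**Lemma 4.3.** *We have $R'=R$.*

*Proof.* It is enough to compare the two spaces inside $\Lambda^2U(H)$, where $H=\overline H_G=V\oplus V^*$ and $G$ is large. There $R'$ is $\Lambda_G$-invariant, hence $GL(V)$-invariant, and $R=\beta^{-1}\big((\Lambda^4H)^{\rm odd}\big)$. So it suffices to prove that
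$$\ker\beta\subset R'\qquad\text{and}\qquad(\Lambda^4H)^{\rm odd}\subset\beta(R').$$

**The kernel of $\beta$.** View $\Lambda^2U(H)$ inside $H^{\otimes3}\otimes H^{\otimes3}$. Contracting a factor $V$ of the first triple with a factor $V^*$ of the second leaves an odd number of $b$'s in the first triple. The opposite contraction leaves an even number. So the two cannot cancel, and an element of $\ker\beta$ is killed by every contraction between the two triples.

By Lemma 2.3, $\ker\beta$ is then contained in the $GL(V)$-span of $U(H')\wedge U(H'')$. Here $H'$ and $H''$ are any two orthogonal non-degenerate colored subspaces of rank seven. We choose them in the homology of the double covers of two disjoint copies of $N_8$ in $N_G$. The Torelli groups of these copies commute. By Lemma 2.2, $U(H')\wedge U(H'')\subset R'$.

**The IHX relators.** Take $\Sigma_5\subset N_G$ and $W=W_5$. By Hain's theorem, the Johnson filtration and the lower central series agree in the Malcev Lie algebra of the Torelli group of $\Sigma_5$ modulo its $(k+1)$-st Johnson subgroup. This Lie algebra maps to $\mathfrak g$. Therefore, if $z\in\Lambda^2\Lambda^3W$ and $\beta(z)\in\Lambda^4W$, then $(\Lambda^2\iota)(z)\in R'$.

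By (2.1) and Lemma 2.1, it remains to show that the IHX relators $e_1\wedge e_2\wedge e_3\wedge e_4$ and $e_1\wedge f_1\wedge e_2\wedge e_3$ lie in $\beta(\Lambda^2\Lambda^3W)$. We show this for each of the three trees that make up each relator.

Write $(x,y\,|\,x',y')$ for the tree $(x\wedge y)(x'\wedge y')\in S^2\Lambda^2W$. If $x,y$ are orthogonal to $x',y'$, then
$$(x,y\,|\,x',y')=\pm\beta\big((x\wedge y\wedge e_5)\wedge(f_5\wedge x'\wedge y')\big).$$
The remaining trees are, up to sign, $t_1=(e_1,e_2\,|\,f_1,e_3)$ and the tree obtained from it by exchanging $e_2$ and $e_3$. Put $t_i=(e_i,e_2\,|\,f_i,e_3)$. For distinct $i,l\in\{1,4,5\}$ we have
$$\beta\big((e_i\wedge e_l\wedge e_2)\wedge(f_i\wedge f_l\wedge e_3)\big)=\pm(t_i+t_l).$$
As in [Ri, Lemma 3.3], combining the three sums gives $2t_1$. The other tree is treated in the same way. ∎

### 4.4. Generation in degree one

*Proof of Theorem 1.1.* The second equality, and the case $k=1$, are Lemma 2.2. Let $k\ge2$, and let $\mathfrak q$ be the free Lie algebra on $U(H_\infty)$ modulo the ideal generated by $R$. By Lemmas 4.2 and 4.3, for $i\le k$ there are maps
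$$\mathfrak q_i\longrightarrow\Gamma_i\mathfrak g/\Gamma_{i+1}\mathfrak g\longrightarrow F_i\mathfrak g/F_{i+1}\mathfrak g\subset\mathcal A_i(H_\infty),$$
the first of which is onto. The composition is injective, by Proposition 1.1 applied to $H_G$ with $G\to\infty$. So the second map is injective.

Hence $\Gamma_i\mathfrak g=F_i\mathfrak g$ implies $\Gamma_{i+1}\mathfrak g=F_{i+1}\mathfrak g$. By induction the two filtrations coincide, and
$$\tau_k(\mathcal M_\infty(k))_{\mathbb Q}=\mathfrak m_k(H_\infty).$$

Now let $\varphi\in\mathcal M_g(k)$. For some $G\ge g$ we have $\tau_k(\varphi)\in\mathfrak m_k(H_G)\subset\mathfrak k_k(H_G)$. By §2.3, also $\tau_k(\varphi)\in\mathcal A_k^{\rm odd}(H_g)$. Lemma 3.3 gives $\tau_k(\varphi)\in\mathfrak k_k(H_g)$. Since $H_g$ has rank $g-1\ge3k$, this space is $\mathfrak m_k(H_g)$ by Proposition 1.1. The statements on the presentation and on Koszulness also follow from that proposition. ∎

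*Proof of Corollary 1.2.* Choose $a_1,\dots,a_4\in A_g$ and dual vectors $b_1,\dots,b_4\in B_g$. Let $t$ be the tree with three trivalent vertices that has leaves $a_1,a_2$ at one end, $a_4$ in the middle, and $b_4,a_3$ at the other end. It is odd, so it commutes with $\sigma$. By [Ri, Lemma 3.8], it lies in the rational image of $\tau_3$ for $\widehat N_g$.

As an element of $B_g\otimes\mathcal L_4(A_g)$, it is $\pm b_4\otimes[a_3,[a_4,[a_1,a_2]]]$. Its trace is the cyclic word $\pm(a_3a_1a_2-a_3a_2a_1)$, which is non-zero. This is the alternating part measured by the trace of [Ri, §4.1]. By the proof of Corollary 1.1, $t\notin\mathfrak m_3^{(1)}(H_g)$, and so $t\notin\mathfrak m_3(H_g)$. We conclude by Theorem 1.1. ∎

## References

[B+] G. Benkart, M. Chakrabarti, T. Halverson, R. Leduc, C. Lee, J. Stroomer, *Tensor product representations of general linear groups and their connections with Brauer algebras*, J. Algebra 166 (1994).

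[CGV] J. Conant, F. Gerlits, K. Vogtmann, *Cut vertices in commutative graphs*, Q. J. Math. 56 (2005).

[Da] J. Darné, *On the stable Andreadakis problem*, J. Pure Appl. Algebra 223 (2019).

[FNW] M. Felder, F. Naef, T. Willwacher, *Stable cohomology of graph complexes*, Selecta Math. 29 (2023).

[GP] S. Gadgil, D. Pancholi, *Homeomorphisms and the homology of non-orientable surfaces*, arXiv:math/0607693.

[GK] V. Ginzburg, M. Kapranov, *Koszul duality for operads*, Duke Math. J. 76 (1994).

[Ha] R. Hain, *Infinitesimal presentations of the Torelli groups*, J. Amer. Math. Soc. 10 (1997).

[HK] S. Hirose, R. Kobayashi, *A normal generating set for the Torelli group of a non-orientable closed surface*, arXiv:1412.2222.

[HS] S. Hirose, M. Sato, *A minimal generating set of the level 2 mapping class group of a non-orientable surface*, arXiv:1306.5382.

[J1] D. Johnson, *Homeomorphisms of a surface which act trivially on homology*, Proc. Amer. Math. Soc. 75 (1979).

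[J2] D. Johnson, *The structure of the Torelli group III*, Topology 24 (1985).

[Ko] R. Kobayashi, *A normal generating set for the Torelli group of a compact non-orientable surface*, arXiv:1601.06257.

[KR] A. Kupers, O. Randal-Williams, *On the Torelli Lie algebra*, Forum Math. Pi 11 (2023).

[Ma] G. A. Margulis, *Discrete subgroups of semisimple Lie groups*, Springer, 1991.

[Mo] S. Morita, *Abelian quotients of subgroups of the mapping class group of surfaces*, Duke Math. J. 70 (1993).

[NW] F. Naef, T. Willwacher, *The Johnson homomorphism, embedding calculus and graph complexes*, arXiv:2602.09915.

[Ri] R. Riba, *A parametrization of integral homology 3-spheres by the fourth Johnson subgroup*, arXiv preprint, December 2025.

[Sa] T. Satoh, *On the lower central series of the IA-automorphism group of a free group*, J. Pure Appl. Algebra 216 (2012).
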